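\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem}
\usepackage[round]{natbib}
\usepackage{hyperref}
\setenumerate[1]{label=\textup{(\roman*)},leftmargin=*}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\clip}{clip}
\DeclareMathOperator{\cost}{cost}

\title{Strategyproof and Proportionally Fair Location\\ of Many Facilities in Every Metric Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the location of $k$ facilities for $n$ agents who privately know their positions in an arbitrary metric space. We prove that exact strategyproofness in expectation is compatible with proportional fairness up to absolute constants. There are constants $\alpha$ and $\beta$ and a randomized strategyproof mechanism such that, in \emph{every} outcome, each ball of radius $r$ containing $\beta n/k$ agents has a facility within distance $\alpha r$ of its center. The constants do not depend on $n$, $k$, or the space. The mechanism uses no money, and each agent is served by her nearest facility. It gives constant bicriteria approximations to individual fairness, proportional fairness, the core, and proportionally representative fairness. For each $\varepsilon$, a variant gives every group entitled to $\ell\ge C/\varepsilon$ facilities at least $\lfloor(1-\varepsilon)\ell\rfloor$ nearby facilities, where $C$ is again absolute. Randomization is necessary: in some metric space, no deterministic strategyproof mechanism can promise a facility even to $n-k$ agents who share a location. The smallest group that can be protected therefore has size $n-k+1$ without randomization and $\Theta(n/k)$ with it.
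\end{abstract}

\section{Introduction.}

A city that builds $k$ clinics for $n$ residents, or an association that chooses $k$ representatives for $n$ members, faces two demands. A cohesive group of about $n/k$ people should have a facility nearby. In addition, nobody should profit from lying about her position.

\citet*{ALLW21} showed that both demands can be met for one facility on an interval, and that exactly one mechanism meets them in their formulation. They named several facilities and several dimensions as directions for further work. In that generality, fairness on its own is now well understood: every metric space admits outcomes that are proportionally fair up to a constant factor \citep{CFLM19,JKL20,ALMV23}. The algorithms behind these results take the agents' positions as given. Strategyproofness, on the other hand, is very restrictive away from lines and trees \citep{ScVo02}. The obvious mechanism for general spaces opens facilities at the reports of random agents, but with positive probability it ignores any group smaller than the whole population. This leaves the following question.

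\begin{quote}
\emph{With many facilities in a general metric space, can a strategyproof mechanism guarantee every sufficiently large cohesive group a nearby facility? How large must the group be?}
\end{quote}

We determine the answer up to absolute constants. First, and mainly, we construct the \emph{Patched Dictators} mechanism. It is strategyproof in expectation in every metric space, and each of its outcomes serves every group of $\beta n/k$ agents at a distance proportional to the group's radius (Theorem~\ref{thm:main}). No mechanism at all can serve every group of $\lfloor n/(k+1)\rfloor$ agents, so the order of the group size is optimal. To our knowledge, this is the first strategyproof mechanism for general metric spaces with constant-factor proportionality for all $k$.

Second, we show that the constant-factor loss in the quota is confined to groups with small entitlements. A group entitled to $\ell\ge C/\varepsilon$ facilities can be given $\lfloor(1-\varepsilon)\ell\rfloor$ of them (Theorem~\ref{thm:large}). This yields constant approximations to all the fairness axioms reviewed in Section~\ref{sec:fair}.

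Third, we show what randomization contributes. Deterministic mechanisms achieve exact proportionality on trees (Proposition~\ref{prop:tree}). Over all metric spaces, however, they protect no smaller groups than $k$ fixed dictators do (Theorem~\ref{thm:det}).

The mechanism spends half of its facilities on random dictators and uses the rest to patch the large groups that the dictators missed. The patching step can be manipulated. A liar, however, is occasionally drawn as a dictator, and then her facility is in the wrong place. We design the patch so that this expected loss exceeds her expected gain at every profile and for every lie. The difficulty is that the loss can be arbitrarily small, either because the lie is small or because the agent is almost sure to be served anyway. Her influence must shrink at the same rate in both cases, although the patch has to enforce a hard constraint at all distance scales at once.

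Our constants are very large and we have not optimized them. In particular, we do not settle whether the exact quota $n/k$ is attainable.

\subsection{Related literature.}

\paragraph{Facility location problems.}
\citet{Moul80} characterized strategyproof mechanisms for one facility on a line, and \citet{ScVo02} treated networks. \citet{ALLW21} added proportionality axioms, and \citet{ALSW22} studied their randomized counterparts. For several facilities on a line, the percentile mechanisms of \citet{SBS13} are strategyproof.

\paragraph{Fairness in clustering.}
\citet{CFLM19} introduced proportionally fair clustering, and \citet{JKL20} introduced individual fairness. Later work includes \citet{MiSh20}, \citet{KePe24}, and \citet{CDO26}, who obtain the optimal factor $2$ when facilities may be placed at the agents' locations. \citet{LLS21} and \citet{KKK24} relax both the distance and the group size, as we do. The closest work is that of \citet{ALMV23}. They define proportionally representative fairness, and they show that no anonymous deterministic mechanism is strategyproof and exactly proportionally fair in Euclidean space, even for $k=1$.

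\paragraph{Approximate mechanism design.}
Following \citet{PrTe13}, most work on several facilities concerns total cost. Constant ratios are known for two facilities in any metric space \citep{LSWZ10} and for three on a line (\citealp{AMS26}; see also \citealp{Jia26}). The natural extensions to more facilities considered by \citet{LSWZ10} and \citet{AMS26} are manipulable. \citet{FoTz13} handle every $k$ when the mechanism can force agents to use particular facilities. Guarantees on total cost do not imply proportional fairness \citep{CFLM19}.

\paragraph{Techniques.}
The idea of combining an insensitive algorithm with a random component that penalizes lies is due to \citet{NST12}. Their penalty restricts the agents' choice of facility, which we cannot do. Random dictators also support the mechanisms of \citet{LSWZ10} and \citet{AMS26}. Our function $\sigma$ is a version of the distance to a measure \citep{CCM11}. Selecting centers with disjoint, well-populated balls is standard in clustering \citep[e.g.,][]{JKL20}, and the stability of random greedy selection is familiar from dynamic algorithms \citep{CHK16}. Our proofs do not rely on any result from these papers.

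\section{Model.}

Let $(X,d)$ be a metric space, let $N=\{1,\dots,n\}$ be the set of agents, and let $k\ge1$. A profile $\bx\in X^n$ lists one reported location per agent; reports are always counted with multiplicity. An \emph{outcome} is a nonempty multiset $W$ of at most $k$ points. An agent located at $x$ has cost $d(x,W)=\min_{w\in W}d(x,w)$. We write $B(z,r)$ for the closed ball, and set $d(z,\emptyset)=\inf\emptyset=\infty$.

A \emph{mechanism} $f$ maps each profile to a random outcome. It is \emph{anonymous} if relabeling the agents does not change the distribution of the outcome. It has a property \emph{ex post} if, at every profile, the outcome has that property with probability one.

\begin{definition}[Strategyproof]
A mechanism $f$ is \emph{strategyproof} (in expectation) if, for all $\bx\in X^n$, $i\in N$, and $y\in X$,
\[
\E\, d(x_i,f(\bx))\le \E\, d(x_i,f(\bx_{-i},y)).
\]
It is \emph{universally strategyproof} if it is a lottery over deterministic strategyproof mechanisms.
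\end{definition}

We write $A\lesssim B$ if $A\le cB$ for an absolute constant $c$, that is, one that depends on neither the space, the profile, nor any parameter. Proofs not given in the text are in Appendix~\ref{app}.

\section{Proportionality-based fairness.}\label{sec:fair}

The \emph{entitlement} of a ball is its agents' proportional share of the facilities:
\[
e(z,r):=\frac kn\,\bigl|\{i\in N: d(x_i,z)\le r\}\bigr|.
\]
We work with one axiom, which is a ball version of the axiom of \citet{ALMV23} with the two relaxations of \citet{LLS21}.

\begin{definition}[Ball Fair Share (BFS)]
An outcome $W$ satisfies \emph{$(\alpha,\beta)$-BFS} if, for every $z\in X$, $r\ge0$, and integer $\ell\ge1$ with $e(z,r)\ge\beta\ell$, at least $\ell$ facilities lie in $B(z,\alpha r)$.
\end{definition}

Proposition~\ref{prop:hier} says that BFS implies the corresponding relaxation of each standard axiom.

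\begin{proposition}[Consequences of BFS]\label{prop:hier}
Let $W$ satisfy $(\alpha,\beta)$-BFS, and let $q=\beta n/k$.
\begin{enumerate}
\item \textup{(Proportionally representative fairness.)} A group of at least $\ell q$ agents with diameter $r$ has $\ell$ facilities within $\alpha r$ of each member. If the members share a location, these facilities are exactly there.
\item \textup{(Individual fairness.)} If $B(x_i,r)$ contains at least $q$ agents, then $d(x_i,W)\le\alpha r$.
\item \textup{(Proportional fairness.)} If $S\subseteq N$, $|S|\ge q$, and $z\in X$, then some $i\in S$ has $d(x_i,W)\le(\alpha+1)d(x_i,z)$.
\item \textup{(Core.)} If $S\subseteq N$, $|S|\ge2q$, and $z\in X$, then $\sum_{i\in S}d(x_i,W)\le(2\alpha+1)\sum_{i\in S}d(x_i,z)$.
\end{enumerate}
\end{proposition}

\section{Strategyproof and proportionally fair mechanisms.}

\subsection{Deterministic mechanisms.}

We start with a benchmark, which adapts the percentile mechanisms to trees. Related bottom-up rules, without incentives, appear in \citet{MiSh20} and \citet{LLS21}.

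\begin{proposition}[Trees]\label{prop:tree}
If $X$ is the vertex set of a finite tree with positive edge lengths, then some deterministic, anonymous, strategyproof mechanism satisfies $(1,1)$-BFS.
\end{proposition}

In any space, opening facilities at the reports of agents $1,\dots,k$ serves every group of $n-k+1$ agents. Theorem~\ref{thm:det} says that, over all metric spaces, this cannot be improved.

\begin{theorem}[Deterministic impossibility]\label{thm:det}
There is a countable metric space in which, for all $n>k\ge1$, no deterministic or universally strategyproof mechanism opens, ex post, a facility at every location reported by at least $n-k$ agents.
\end{theorem}

\begin{proof}
Let $X=\{a_2,a_3,\dots\}\cup\{b_1,b_2,\dots\}$. Set $d(b_j,a_l)=1+1/l$, and let all other nonzero distances be $2$. This is a metric because nonzero distances lie in $[1,2]$. Suppose that $f$ is deterministic, strategyproof, and has the stated property.

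Fix $l$. We claim that if $x_j\in\{a_l,b_j\}$ for every $j$, then $f(\bx)$ contains some $a_{l'}$ with $l'\ge l$. We use induction on the number $h$ of agents with $x_j=b_j$. If $h\le k$, then $a_l$ is opened. If $h>k$, one such agent $j$ has no facility at $b_j$. By induction, reporting $a_l$ would give her cost at most $1+1/l$. Her truthful cost is therefore positive and at most $1+1/l$, which proves the claim.

The profile $(b_1,\dots,b_n)$ is covered by the claim for every $l$. This is impossible, since its outcome is finite. Finally, there are only countably many profiles. So if a lottery over deterministic mechanisms has the property ex post, then almost every mechanism in the lottery has it.
\end{proof}

For mechanisms that open facilities only at reported locations, the same induction gives the impossibility on the finite subspace $\{a_2,b_1,\dots,b_n\}$.

\subsection{Randomized mechanisms.}

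Our main result says that randomization lowers the threshold from $n-k+1$ to $O(n/k)$, with a guarantee that still holds in every outcome.

\begin{theorem}[Strategyproofness and proportional fairness]\label{thm:main}
There are absolute constants $\alpha_0,\beta_0\ge1$ with the following property. For every metric space and all $n,k\ge1$, there is an anonymous strategyproof mechanism that opens at most $k$ facilities, all at reported locations, such that ex post
\[
d(z,W)\le\alpha_0 r\qquad\text{for all $z\in X$ and $r\ge0$ with } e(z,r)\ge\beta_0 .
\]
\end{theorem}

Equivalently, $O(k)$ facilities suffice to serve every group of $n/k$ agents. Before proving the theorem, we derive its extension to larger entitlements. As in \citet{ALMV23}, several facilities may share a location.

\begin{theorem}[Nearly exact proportionality for large groups]\label{thm:large}
Let $0<\varepsilon\le1/2$. For every metric space and all $n,k$, there is an anonymous strategyproof mechanism such that, ex post, whenever $e(z,r)\ge2\beta_0/\varepsilon$, the ball $B(z,(\alpha_0+6)r)$ contains at least $\lfloor(1-\varepsilon)e(z,r)\rfloor$ facilities.
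\end{theorem}

\begin{proof}
If $\varepsilon k<1$, no ball qualifies and a random dictator suffices. Otherwise, apply Theorem~\ref{thm:main} with $\lfloor\varepsilon k\rfloor\ge\varepsilon k/2$ facilities, and call the outcome $W_0$. Every qualifying ball has $d(z,W_0)\le\alpha_0r$. We place the other $k'=k-|W_0|\ge(1-\varepsilon)k$ facilities at points of $W_0$. This changes no cost, so the mechanism remains strategyproof.

The placement follows the expanding approvals rule of \citet{ALMV23}. Give each agent a budget of $k'/n$, and repeat the following step $k'$ times. Among the balls centered at reports whose agents hold a total budget of at least $1$, choose one of least radius. Charge its agents a total of $1$, and add a facility at the point of $W_0$ nearest to its center. Make all arbitrary choices according to a uniformly random order of the agents.

Let $S$ be the set of agents in a qualifying ball $B(z,r)$. While $S$ holds a budget of at least $1$, the chosen radius is at most $2r$. If such a step charges a member of $S$, its center is within $3r$ of $z$, so its facility is within $(6+\alpha_0)r$ of $z$. Each step charges $S$ at most $1$, and all budgets end at zero. Hence there are at least $\lfloor k'|S|/n\rfloor$ such steps.
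\end{proof}

Taking $\varepsilon=1/2$ gives the following.

\begin{corollary}\label{cor}
In every metric space and for all $n,k$, some anonymous strategyproof mechanism satisfies $(\alpha_0+6,4\beta_0)$-BFS ex post. It therefore has all four properties in Proposition~\ref{prop:hier}, with absolute constants.
\end{corollary}

\subsection{The Patched Dictators mechanism.}

The mechanism has two integer parameters: a number of draws $t\ge2$, and a group size $Q$, which is a positive multiple of $8$ with $2Q\le n$. We will take $t$ to be about $k/2$ and $Q$ to be a large multiple of $n/k$. Fix
\[
C_0=5000,\qquad \kappa=\frac1{2C_0},\qquad \clip(a)=\min\{1,\max\{0,a\}\}.
\]

For $z\in X$, let $\sigma(z)$ be the average of $d(z,x_j)$ over the $Q$ reports nearest to $z$. The function $\sigma$ is $1$-Lipschitz, and it is small where $Q$ agents are tightly clustered. A \emph{scale} is a number $s=2^a$ with $a\in\mathbb Z$. Let $\sigma_s(z)\le\sigma(z)$ be the average of $\min\{d(z,x_j),16s\}$ over the same $Q$ reports. For $A>0$ and $L>0$, define
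\begin{align*}
\psi_A(v)&:=\inf_{z\in X}\max\Bigl\{\sigma(z),\frac{d(z,v)}A\Bigr\},\\
G(z,L)&:=\clip\Bigl(\frac4Q\sum_j\clip\Bigl(2-\frac{d(z,x_j)}{\kappa L}\Bigr)-5\Bigr),
\end{align*}
where the sum is over the $2Q$ reports nearest to $z$. Set $G(z,0)=0$. Informally, $\psi_A(v)$ is the finest scale at which there is a cluster near $v$. The number $G(z,L)$ rises from $0$ to $1$ as the population within about $\kappa L$ of $z$ rises from $5Q/4$ to $3Q/2$.

\begin{definition}[Patched Dictators mechanism]\label{def:mech}
\upshape The four steps below use independent randomness.
\begin{description}
\item[Step 1 (Dictators).] Draw $t$ agents independently and uniformly. Let $R$ be the set of their reports, and let $D(z):=d(z,R)$.

\item[Step 2 (Sampling).] For each scale $s$, run the following process in continuous time $u\ge0$. Let $V$ be the set of reports accepted so far at this scale; initially $V=\emptyset$. The \emph{score} of agent $j$ is
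\begin{equation}\label{eq:score}
a_j:=\min\Bigl\{2,\ \inf_{z:\,D(z)\ge300s}\max\Bigl\{1,\ \frac{\sigma_s(z)}s,\ \frac{d(z,x_j)}s-15,\ 101-\frac{d(z,V)}s\Bigr\}\Bigr\}.
\end{equation}
She is \emph{active} at time $u$ if $a_j<\tau(u):=1+1/(1+u)$. Each agent has an independent Poisson clock of rate $1/Q$. If it rings while she is active, she is \emph{accepted} and her report joins $V$.

\item[Step 3 (Sites).] Draw $\theta$ uniformly from $[1/2,1]$. A report $v$ accepted at scale $s$ is a \emph{site of scale $s$} if
\begin{equation}\label{eq:test}
\psi_{200}(v)\le\theta s<2\psi_{600}(v).
\end{equation}
Every location with at least $Q$ reports is a \emph{site of scale $0$}.

\item[Step 4 (Coins).] Open each site $v$ independently with probability $g(v):=G(v,D(v))$. The outcome is the union of $R$ and the open sites.
\end{description}
\end{definition}

Step 2 picks well-separated random members of the clusters that the dictators missed. Agents are active only in batches of about $Q$, so no single agent matters much. Step 3 keeps the locally finest scale. Step 4 opens sites only for groups noticeably larger than $Q$. Hence, for a tight group that is nearly sure to be served, the remaining risk lies in one explicit coin.

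By Lemma~\ref{lem:sites}(iii) below, at most $10n$ scales can produce a site. When $X$ is finite, the mechanism can therefore be simulated with polynomially many arithmetic operations and draws of uniform and exponential variables.

The next three lemmas give the basic properties of Steps 2, 3, and 4. Statements about outcomes hold with probability one.

\begin{lemma}[Sampling]\label{lem:sample}
Fix $R$ and a scale $s$.
\begin{enumerate}
\item Scores never decrease, and an inactive agent stays inactive. Given the history up to any stopping time, the remaining active time of agent $j$ is stochastically dominated by an exponential variable of rate $7/8$. In particular, she is accepted afterwards with probability at most $8/(7Q)$.
\item Accepted reports are more than $82s$ apart. Each has at least $7Q/8$ reports within distance $33s$.
\item If $D(z)\ge300s$ and $\sigma(z)\le s$, then some accepted report is at distance less than $100s$ from $z$.
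\end{enumerate}
\end{lemma}

\begin{proof}
The set $V$ grows and $\tau$ decreases, which gives the first sentence of (i). An agent $j$ who is active at time $u$ has a \emph{witness}: a point $z$ at which the maximum in \eqref{eq:score} is below $\tau(u)\le2$. A witness satisfies $\sigma_s(z)<2s$, $d(z,x_j)<17s$, and $d(z,V)>99s$. The first inequality implies that at least $7Q/8$ reports are at distance less than $16s$ from $z$. This proves (ii).

The same $z$ is a witness for all of these agents. So while $j$ is active, agents within $33s$ of $x_j$ are accepted at a total rate of at least $7/8$. After one such acceptance, every point within $17s$ of $x_j$ is within $50s$ of $V$, and $j$ has no witness. This proves (i).

If (iii) failed, the agent nearest to $z$ would have score $1$ forever, contradicting (i).
\end{proof}

\begin{lemma}[Sites]\label{lem:sites}\
\begin{enumerate}
\item There are at most $8n/(7Q)$ sites. If $v\ne v^*$ are sites, then at least $7Q/4$ reports lie within $2d(v,v^*)$ of $v$.
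\item If $\sigma(z)\le D(z)/C_0$, then there is a site within $C_0\sigma(z)$ of $z$.
\item A site $v$ of scale $s>0$ satisfies $\sigma(v)/201\le s<4\sigma(v)$. For a given $v$, at most $10$ scales do so.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $v$ and $v^*$ have scales $s>s^*\ge0$. Then $\psi_{200}(v^*)\le\theta s/2$. If $d(v,v^*)\le200\theta s$, the triangle inequality would give $\psi_{600}(v)\le\theta s/2$, contrary to \eqref{eq:test}. So $d(v,v^*)>100s$. Together with Lemma~\ref{lem:sample}(ii), this shows that any two distinct sites are more than $82$ times the larger of their scales apart. The balls $B(v,33s)$, where $s$ is the scale of $v$, are therefore disjoint. Each holds at least $7Q/8$ reports, and both claims follow.

(ii) If $\sigma(z)=0$, then $z$ is a site. Otherwise, let $s$ be the least scale with $\sigma(z)\le\theta s$, so that $s<4\sigma(z)$. Put $z_0=z$ and $s_l=2^{-l}s$. For as long as possible, choose $z_{l+1}$ with
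\[
d(z_{l+1},z_l)\le400s_l\qquad\text{and}\qquad\sigma(z_{l+1})\le\theta s_{l+1}.
\]
Every $z_l$ is within $800s$ of $z$, so $D(z_l)\ge C_0s/4-800s\ge300s_l$.

Suppose that the sequence stops at $z_l$. By Lemma~\ref{lem:sample}(iii), a report $v$ with $d(v,z_l)<100s_l$ is accepted at scale $s_l$. Since $\theta\ge1/2$, we have $\psi_{200}(v)\le\theta s_l$. If $2\psi_{600}(v)<\theta s_l$, some point within $300s_l$ of $v$ would extend the sequence. The event that $2\psi_{600}(x_j)=\theta s'$ for some agent $j$ and scale $s'$ has probability zero. Hence $v$ is a site, and $d(z,v)\le900s\le C_0\sigma(z)$.

If the sequence never stops, then $\sigma(z_l)\to0$. The $Q$ reports nearest to $z_l$ are within $Q\sigma(z_l)$ of it. As there are finitely many reports, these $Q$ reports coincide for large $l$. They form a site of scale $0$ within $900s$ of $z$.

(iii) This follows from \eqref{eq:test}, because $\psi_{600}(v)\le\sigma(v)\le201\psi_{200}(v)$.
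\end{proof}

\begin{lemma}[Coins]\label{lem:coins}\
\begin{enumerate}
\item $G(z,L)$ is nondecreasing in $L$. It equals $1$ if $L>0$ and at least $3Q/2$ reports lie within $\kappa L$ of $z$.
\item If $G(z,L)>0$, then more than $5Q/4$ reports lie within $2\kappa L$ of $z$.
\item $D(z)\,|g(z)-g(w)|\lesssim d(z,w)$ for all $z,w\in X$.
\item Moving one report from $x$ to $y$ changes $L\cdot G(z,L)$ by $\lesssim\min\{d(x,y),L\}/Q$. It does not increase $G(z,L)$ if $d(z,x)\le d(z,y)$.
\end{enumerate}
\end{lemma}

These lemmas already give fairness.

\begin{proposition}[Fairness]\label{prop:fair}
The Patched Dictators mechanism opens at most $t+8n/(7Q)$ facilities. Ex post, if $B(z,r)$ contains at least $3Q/2$ reports, then $d(z,W)\le10^8r$.
\end{proposition}

\begin{proof}
The count follows from Lemma~\ref{lem:sites}(i). For the second claim, we may assume that $D(z)>10^8r$. Since $\sigma(z)\le r$, there is a site $v$ within $C_0r$ of $z$. Then $\kappa D(v)>\kappa(10^8-C_0)r\ge(C_0+1)r$, so $g(v)=1$ by Lemma~\ref{lem:coins}(i).
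\end{proof}

The incentive guarantee is proved in Section~\ref{sec:sp}.

\begin{proposition}[Strategyproofness]\label{prop:sp}
There is an absolute constant $\Lambda\ge3$ such that the Patched Dictators mechanism is strategyproof whenever $\lambda:=(t-1)Q/(n-1)\ge\Lambda$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\alpha_0=10^8$ and $\beta_0=32\Lambda$. If $k\ge n$, open every report. If $k<\beta_0$, no ball qualifies and a random dictator suffices. Otherwise, use the Patched Dictators mechanism, which is anonymous, with
\[
t=\lfloor k/2\rfloor,\qquad Q=8\lceil\Lambda n/k\rceil\le16\Lambda n/k\le n/2 .
\]
It opens at most $k/2+k/(7\Lambda)\le k$ facilities, and $3Q/2\le\beta_0n/k$. Also $t-1\ge k/4$, so $\lambda\ge2\Lambda$. Propositions~\ref{prop:fair} and~\ref{prop:sp} complete the proof.
\end{proof}

\section{Strategyproofness of the Patched Dictators mechanism.}\label{sec:sp}

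Fix an agent $i$, the other agents' reports, her true location $x$, and a misreport $y$. Let $\delta=d(x,y)$. Unprimed quantities refer to the truthful run, and primed quantities to the run in which she reports $y$. In particular, $P$ and $P'$ are the sets of sites, and $\cost$ and $\cost'$ are the distances from $x$ to the two outcomes. Both runs use the same draws in Step 1, the same clocks, and the same $\theta$.

Let $\rho(z)$ be the distance from $z$ to the $Q$-th nearest report of an agent other than $i$, and write $\rho=\rho(x)$. The function $\rho(\cdot)$ is $1$-Lipschitz. The number $Q\sigma(z)$ is the sum of the $Q-1$ smallest distances from $z$ to other agents, plus $\min\{d(z,x),\rho(z)\}$. Hence
\begin{equation}\label{eq:sigma}
\sigma(z),\sigma'(z)\le\rho(z),\qquad|\sigma(z)-\sigma'(z)|\le\frac{\min\{\delta,\rho(z)\}}Q,\qquad|\sigma_s(z)-\sigma'_s(z)|\le\frac{\min\{\delta,16s\}}Q .
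\end{equation}

We measure both the gain and the loss from lying by one function of the distance $L$ from $x$ to the nearest other dictator. Let $\gamma(L)=G(x,L)$, computed at the truthful profile, and define
\[
\varphi(L):=\min\{\delta,L,\rho\}+(1-\gamma(L))\min\{\delta,L\}.
\]
The first term reflects where a facility lands within the agent's own cluster. The second reflects the risk that the cluster gets no facility. We will show that the expected gain is at most of order $\E\varphi/Q$, while the expected loss is at least of order $(t/n)\,\E\varphi$, up to a common factor.

\subsection{The gain when the agent is not a dictator.}

In this subsection we condition on draws in Step 1 that do not include $i$. Both runs then have the same function $D(\cdot)$, and we write $D=D(x)$. Define
\[
m(p):=1+\frac1Q\bigl|\{j\ne i:d(x_j,p)<D(p)\}\bigr|,\qquad\mu:=m(x)+m(y).
\]
Thus $\mu$ measures the population of the dictator-free balls around $x$ and $y$. Lemma~\ref{lem:stable} says that the lie rarely changes who is accepted.

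\begin{lemma}[Stability at one scale]\label{lem:stable}
Fix a scale $s$ and let $\xi=\min\{1,\delta/s\}$. The probability that agent $j$ is accepted at scale $s$ in the primed run but not in the truthful run is $\lesssim\mu\xi/Q^2$ if $j\ne i$, and $\lesssim\mu\xi/Q$ if $j=i$.
\end{lemma}

\begin{proof}
Say that the runs \emph{split} when their sets of accepted agents first differ. Before the split, the two sets $V$ differ at most in the position of $i$'s report, and the scores compare as follows.
\begin{enumerate}[label=(\alph*)]
\item $|a_j-a_j'|\le\xi$ for all $j$. Indeed, each term in \eqref{eq:score} changes by at most $\delta/s$, and scores lie in $[1,2]$.
\item If $j\ne i$ and $i$ has not been accepted, then only $\sigma_s$ changes. So $|a_j-a_j'|\le16\xi/Q$ by \eqref{eq:sigma}.
\item If $j\ne i$ and $a_j\ne a_j'$, then $j$ is one of the at most $\mu Q$ agents counted in $m(x)$ or $m(y)$. To see this, take $z$ with $D(z)\ge300s$ at which the maximum in \eqref{eq:score} differs between the runs and is below $2$ in one of them. Then $d(z,x_j)<17s$. Also, some $p\in\{x,y\}$ has $d(z,p)<100s$, since otherwise $i$'s report would not affect the maximum. So $d(x_j,p)<117s<D(p)$.
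\end{enumerate}

Let $T_j$ be the supremum of the times at which $j$ is active in either run, or $0$ if there are none. Let $H_j$ be the total time before the split during which she is active in exactly one run. Consider a time interval before the split on which $|a_j-a_j'|\le\zeta$. If $j$ is active only in the truthful run at two times $u_1<u_2$ in this interval, then
\[
\tau(u_1)\le a_j'(u_1)\le a_j'(u_2)\le a_j(u_2)+\zeta<\tau(u_2)+\zeta .
\]
By the definition of $\tau$, this gives $u_2-u_1\le\zeta(1+T_j)^2$. The same holds with the runs exchanged. Let $U$ be the time at which $i$ is accepted in the truthful run, with $U=\infty$ if she is not. By (a) and (b),
\[
H_i\lesssim\xi(1+T_i)^2,\qquad H_j\lesssim\xi(1+T_j)^2\Bigl(\frac1Q+\one\{U<\infty\}\Bigr)\quad(j\ne i).
\]
Lemma~\ref{lem:sample}(i) gives $\E(1+T_j)^2\lesssim1$. Applying it also at the stopping time $U$ gives
\[
\E\bigl[(1+T_j)^2\one\{U<\infty\}\bigr]\lesssim\E\bigl[(1+U)^2\one\{U<\infty\}\bigr]\le\frac1Q\int_0^\infty(1+u)^2e^{-7u/8}\,du\lesssim\frac1Q .
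\]

The split occurs when the clock of an agent rings while she is active in exactly one run. So $j$ causes the split with probability $\E H_j/Q$. This is $\lesssim\xi/Q$ for $j=i$, and $\lesssim\xi/Q^2$ for $j\neq i$. By (c), a split occurs with probability $\lesssim\mu\xi/Q$, which proves the claim for $i$.

If $j\ne i$ is accepted only in the primed run, then either she causes the split or she is accepted after it. By Lemma~\ref{lem:sample}(i), the total probability is $\lesssim\xi/Q^2+(\mu\xi/Q)(1/Q)$.
\end{proof}

The sites that could benefit the liar form the set
\[
Z:=\{v\in P':d(x,v)<D,\ g'(v)>0\}.
\]
Let $h(v)=d(v,P)$. If $d(x,v)<D$ and $g'(v)>0$, then $D(v)<2D$, and Lemmas~\ref{lem:coins}(ii) and~\ref{lem:sites}(ii) give
\begin{equation}\label{eq:rel}
\rho(v)\le2\kappa D(v)=D(v)/C_0\le D,\qquad h(v)\le C_0\sigma(v).
\end{equation}
Lemma~\ref{lem:move} says that, on average, these sites are very close to truthful ones.

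\begin{lemma}[Stability of the sites]\label{lem:move}
We have $\E|Z|\lesssim\mu$. For every $b\ge0$,
\[
\E\sum_{v\in Z:\ \rho(v)\le b}h(v)\ \lesssim\ \frac{\mu^2\min\{\delta,b\}}Q .
\]
\end{lemma}

\begin{proof}
At most $\mu Q$ reports of the primed profile are at distance less than $D$ from $x$. They form at most $\mu$ sites of scale $0$. Each of them can become a site at no more than $10$ positive scales, and is accepted at each of these with probability $\lesssim1/Q$. So $\E|Z|\lesssim\mu$.

Let $\Delta=\min\{\delta,b\}/Q$. By \eqref{eq:sigma} and \eqref{eq:rel}, every term of the sum satisfies $h(v)\lesssim\sigma'(v)+\Delta$. Sites of scale $0$ therefore contribute $\lesssim\mu\Delta$.

Now fix an agent $j$ whose primed report $v$ has $d(x,v)<D$, $g'(v)>0$, and $\rho(v)\le b$. Fix one of the at most $10$ scales with $\sigma'(v)/201\le s<4\sigma'(v)$, and let $\xi=\min\{1,\delta/s\}$. Since $s<4b$,
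\[
h(v)\lesssim s+\Delta\qquad\text{and}\qquad s\xi\le4Q\Delta .
\]
In both runs, the infimum defining $\psi_A(v)$ is at most $b$, so it may be restricted to points $z\in B(v,Ab)$. These have $\rho(z)\le(A+1)b$. Hence \eqref{eq:sigma} gives
\begin{equation}\label{eq:psi}
|\psi_A(v)-\psi_A'(v)|\lesssim\Delta\qquad\text{for }A\in\{200,600\}.
\end{equation}
Let $F$ be the event that, in the primed run, $j$ is accepted at scale $s$ and $v$ passes \eqref{eq:test}. Then $\Pr(F)\lesssim1/Q$. Note that $\theta s$ has density $2/s$ and is independent of the clocks.

\emph{Case 1: $j\ne i$.} On $F$ we have $h(v)=0$ unless, in the truthful run, $j$ is not accepted or $v$ fails \eqref{eq:test}. By Lemma~\ref{lem:stable} and \eqref{eq:psi}, these two parts of $F$ have probabilities $\lesssim\mu\xi/Q^2$ and $\lesssim\Delta/(Qs)$. Therefore
\[
\E[h(v)\one_F]\lesssim\frac\Delta Q+s\Bigl(\frac{\mu\xi}{Q^2}+\frac\Delta{Qs}\Bigr)\lesssim\frac{\mu\Delta}Q .
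\]
There are at most $10\mu Q$ such pairs $(j,s)$, so together they contribute $\lesssim\mu^2\Delta$.

\emph{Case 2: $j=i$, so that $v=y$.} If $\delta\ge s$, then $s\le4Q\Delta$ and $\E[h(y)\one_F]\lesssim(s+\Delta)/Q\lesssim\Delta$. If $\delta<s$, then $\delta\le4Q\Delta$. On $F$ we have $h(y)\le\delta$ unless, in the truthful run, $i$ is not accepted or $x$ fails \eqref{eq:test}. Since $\psi_A$ is $1$-Lipschitz, \eqref{eq:psi} gives $|\psi_A(x)-\psi'_A(y)|\lesssim\delta$. Therefore
\[
\E[h(y)\one_F]\lesssim\frac{\delta+\Delta}Q+s\Bigl(\frac{\mu\xi}Q+\frac\delta{Qs}\Bigr)\lesssim\mu\Delta .\qedhere
\]
\end{proof}

\begin{lemma}[Gain]\label{lem:gain}
Given draws that do not include $i$, we have $\E[\cost-\cost']\lesssim\mu^2\varphi(D)/Q$.
\end{lemma}

\begin{proof}
If $D=0$, both costs vanish, so assume $D>0$. Condition on $P$ and $P'$. For $v\in Z$, let $\pi(v)$ be a nearest point of $P$, which exists by \eqref{eq:rel}. We will use the following observation twice.
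\begin{quote}
$(*)$ If $v\in Z$ and some other site of $P'$ is within $3h(v)$ of $v$, then $g(\pi(v))=1$ or $D(v)\lesssim h(v)$.
\end{quote}
Indeed, by Lemma~\ref{lem:sites}(i), at least $7Q/4-1\ge3Q/2$ agents other than $i$ are within $7h(v)$ of $\pi(v)$. If $g(\pi(v))<1$, then $\kappa D(\pi(v))\le7h(v)$ by Lemma~\ref{lem:coins}(i), and so $D(v)\lesssim h(v)$.

We couple the coins as follows. Each site opens when a uniform variable falls below its opening probability. Every $w\in\pi(Z)$ shares its variable with one \emph{partner}, namely a point $v\in\pi^{-1}(w)$ with least $h(v)$. All other variables are independent. Within each run the coins remain independent.

If $\cost'<\cost$, then $\cost'<D$, so $\cost'$ is attained at an open site in $Z$. Hence $\cost-\cost'\le\sum_{v\in Z}Y_v$, where
\[
Y_v:=\one\{v\text{ open}\}\,(\cost-d(x,v))_+\ \le\ \bar Y_v:=h(v)+D(v)\one\{v\text{ open},\ \pi(v)\text{ closed}\}.
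\]
Here ``open'' refers to the primed run for $v$, and ``closed'' to the truthful run for $\pi(v)$. We claim that
\begin{equation}\label{eq:Y}
\E[\bar Y_v\mid P,P']\lesssim h(v)+D(v)\bigl(g'(v)-g(v)\bigr)_+ .
\end{equation}
If $v$ is a partner, the event in $\bar Y_v$ has probability $(g'(v)-g(\pi(v)))_+$, and Lemma~\ref{lem:coins}(iii) gives \eqref{eq:Y}. Otherwise, the partner of $\pi(v)$ is within $2h(v)$ of $v$, and $(*)$ gives \eqref{eq:Y}.

By Lemma~\ref{lem:coins}(iv), the last term of \eqref{eq:Y} is $\lesssim\min\{\delta,D\}/Q$. Lemma~\ref{lem:move} with $b=D$ now yields
\begin{equation}\label{eq:crude}
\E\sum_{v\in Z}\bar Y_v\lesssim\frac{\mu^2\min\{\delta,D\}}Q .
\end{equation}
If $\min\{\delta,D\}\le4C_0\rho$, then $\min\{\delta,D\}\lesssim\varphi(D)$ and we are done.

Assume instead that $\min\{\delta,D\}>4C_0\rho$, so that $\varphi(D)=\rho+(1-\gamma(D))\min\{\delta,D\}$. By \eqref{eq:sigma} and Lemma~\ref{lem:sites}(ii), there are sites $w_0\in P$ and $v_0\in P'$ within $C_0\rho$ of $x$. Since $g(x)=\gamma(D)$, Lemma~\ref{lem:coins}(iii) gives
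\[
1-g(w_0)\lesssim\eta:=1-\gamma(D)+\rho/D .
\]
We split $Z$ into two parts.

\emph{Sites with $d(x,v)\le2C_0\rho$.} These are closer to $x$ than to $y$, so $g'(v)\le g(v)$ by Lemma~\ref{lem:coins}(iv). They also have $\rho(v)\le(2C_0+1)\rho$. By \eqref{eq:Y} and Lemma~\ref{lem:move}, their expected contribution is $\lesssim\mu^2\rho/Q$.

\emph{Sites with $d(x,v)>2C_0\rho$.} For these, $Y_v\le\bar Y_v\one\{w_0\text{ closed}\}$. If $\pi(v)\ne w_0$, the two factors are independent. If $\pi(v)=w_0$, then $h(v)>C_0\rho$, so $v_0$ is a site other than $v$ within $3h(v)$ of $v$. By $(*)$, either $w_0$ is surely open or $\bar Y_v\lesssim h(v)$. In all cases,
\[
\E[Y_v\mid P,P']\lesssim\eta\,\E[\bar Y_v\mid P,P'].
\]
By \eqref{eq:crude}, the expected contribution of these sites is $\lesssim\mu^2\eta\min\{\delta,D\}/Q\le\mu^2\varphi(D)/Q$.
\end{proof}

\subsection{The loss when the agent is a dictator.}

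Rank the other agents by their distances $d_1\le\dots\le d_{n-1}$ from $x$, so that $\rho=d_Q$. Let $J$ be the smallest rank of another agent drawn in Step 1. Lemma~\ref{lem:loss} says that the patch does not fully repair a dictator's lie.

\begin{lemma}[Loss]\label{lem:loss}
Condition on draws that include $i$ exactly once. Then:
\begin{enumerate}
\item if $J\le5Q/4$, then $\cost'\ge\frac12\min\{\delta,d_J\}$;
\item $\varphi(d_J)\lesssim\E\cost'+\min\{\delta,d_J,\rho\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
In the primed run, the distance from $x$ to the dictators is $L:=D'(x)=\min\{\delta,d_J\}$. We may assume that $L>0$.

(i) Fewer than $5Q/4$ primed reports are at distance less than $L$ from $x$. A site $v$ with $d(x,v)<L/2$ has $2\kappa D'(v)<L/2$. So $g'(v)=0$ by Lemma~\ref{lem:coins}(ii).

(ii) As $\gamma$ is nondecreasing, it suffices to show that
\[
(1-\gamma(L))L\lesssim\E\cost'+\min\{L,\rho\}.
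\]
This is immediate if $\gamma(L)=1$ or $C_0\rho>\kappa L/5$, so assume that neither holds. By Lemma~\ref{lem:sites}(ii), there is a site $v_0\in P'$ within $C_0\rho$ of $x$. It is the only site within $\kappa L/5$ of $x$. Otherwise, Lemma~\ref{lem:sites}(i) would put $3Q/2$ other agents within $\kappa L$ of $x$, forcing $\gamma(L)=1$. Hence $\cost'\ge\kappa L/5$ whenever $v_0$ is closed, and so $(1-g'(v_0))L\lesssim\E\cost'$. Finally, Lemma~\ref{lem:coins}(iii) and (iv) give $L\,|g'(v_0)-g'(x)|\lesssim\rho=\min\{L,\rho\}$ and $g'(x)\le\gamma(L)$.
\end{proof}

\subsection{Comparing the gain and the loss.}

Let $\E_a$ denote expectation over $a$ independent uniform draws from $N\setminus\{i\}$. Heavily populated balls without a dictator are exponentially unlikely. Lemma~\ref{lem:avg} uses this to remove the factor $\mu^2$ from the gain and the error term from the loss.

\begin{lemma}[Averaging]\label{lem:avg}
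If $\lambda\ge3$, then:
\begin{enumerate}
\item $\E_t[\mu^2\varphi(d_J)]\lesssim\E_{t-1}\varphi(d_J)$;
\item $\E_{t-1}\min\{\delta,d_J,\rho\}\le2\,\E_{t-1}\bigl[\min\{\delta,d_J,\rho\}\one\{J\le5Q/4\}\bigr]$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:sp}]
Assume that $\lambda\ge3$, and let $\Phi=\E_{t-1}\varphi(d_J)$. Let $p$ be the probability that $i$ is never drawn. She is drawn exactly once with probability $pt/(n-1)$.

Given that she is never drawn, we have $D=d_J$. By Lemmas~\ref{lem:gain} and~\ref{lem:avg}(i), her expected gain is at most $c_1\Phi/Q$ for an absolute constant $c_1$.

If she is drawn, her truthful cost is zero and she cannot gain. Given that she is drawn exactly once, Lemmas~\ref{lem:loss}(i) and~\ref{lem:avg}(ii) show that $\E_{t-1}\min\{\delta,d_J,\rho\}$ is at most four times the expectation of $\cost'$. By Lemma~\ref{lem:loss}(ii), this expectation is therefore at least $c_2\Phi$ for an absolute constant $c_2>0$. Altogether,
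\[
\E\cost'-\E\cost\ \ge\ p\,\Phi\Bigl(\frac{c_2t}{n-1}-\frac{c_1}Q\Bigr)\ \ge\ \frac{p\,\Phi}Q\,(c_2\lambda-c_1).
\]
Neither constant depends on $\lambda$, so we may take $\Lambda=\max\{3,c_1/c_2\}$.
\end{proof}

\section{Discussion and directions for future research.}

Strategyproofness and proportionality were known to be compatible for one facility on an interval. With randomization, and up to absolute constants, they remain compatible for any number of facilities in any metric space. Table~\ref{tab} collects the results.

\begin{table}[h]
\centering
\caption{Group sizes that can be guaranteed, ex post, a facility within a constant multiple of the group's radius (for $n>k$).}\label{tab}
\medskip
\begin{tabular}{llll}
\toprule
Spaces & Strategyproof mechanisms & Group size & Result\\
\midrule
Finite trees & deterministic & $\lceil n/k\rceil$ & Proposition~\ref{prop:tree}\\
All metric spaces & deterministic or universal & $n-k+1$ (tight) & Theorem~\ref{thm:det}\\
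All metric spaces & randomized & $\Theta(n/k)$ (tight) & Theorem~\ref{thm:main}\\
\bottomrule
\end{tabular}
\end{table}

The main open question is whether $\beta_0$ can be lowered to $1$, or to $1+\varepsilon$. Our argument needs many dictators per protected group in expectation, so it cannot reach the exact quota, and it gives no guarantee for $k<\beta_0$. A mechanism with small constants would also be of practical interest.

Three further questions concern the scope of the results. Our mechanism relies on being able to build at a reported location, and we do not know what is possible when facilities must come from a separate set of candidates. We also do not know whether Theorem~\ref{thm:det} holds in a finite space when facilities may be placed anywhere. Finally, our agents care only about their nearest facility. Agents who care about several representatives would call for a stronger incentive guarantee in Theorem~\ref{thm:large}.

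\appendix
\section{Omitted proofs.}\label{app}

\subsection{Proof of Proposition~\ref{prop:hier}.}

\begin{proof}
Parts (i) and (ii) are BFS applied to a ball centered at an agent.

For (iii), let $i$ be the member of $S$ farthest from $z$, and let $r=d(x_i,z)$. Then $d(z,W)\le\alpha r$, so $d(x_i,W)\le(\alpha+1)r$.

For (iv), let $\bar r$ be the average distance from $z$ to the members of $S$. At least half of $S$ lies in $B(z,2\bar r)$, so $d(z,W)\le2\alpha\bar r$. Now sum $d(x_i,W)\le d(x_i,z)+2\alpha\bar r$ over $i\in S$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:tree}.}

\begin{proof}
Root the tree. Let $n_v$ be the number of reports in the subtree rooted at $v$, and let $F(v)=\lfloor kn_v/n\rfloor$. Place $F(v)-\sum_cF(c)$ facilities at $v$, where $c$ ranges over the children of $v$. These numbers are nonnegative because the floor function is superadditive, and they sum to $k$.

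A ball $B=B(z,r)$ is a connected set of vertices. Let $v$ be its top vertex, and let $c_1,\dots,c_h$ be the vertices outside $B$ whose parents are in $B$. The number of facilities in $B$ is $F(v)-\sum_lF(c_l)$. By superadditivity, this is at least $\lfloor e(z,r)\rfloor$.

An agent located in $B$ maximizes $n_v$ and minimizes every $n_{c_l}$ by reporting truthfully. So truthful reporting maximizes the number of facilities in every ball around her, and hence minimizes her cost.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:coins}.}

\begin{proof}
The sum defining $G(z,L)$ consists of the $2Q$ largest of the $n$ numbers $\clip(2-d(z,x_j)/(\kappa L))$. Each number is nondecreasing in $L$. It equals $1$ at distance at most $\kappa L$, and $0$ at distance at least $2\kappa L$. This gives (i) and (ii).

Moving a report from $x$ to $y$ changes one of the numbers by at most $\min\{1,d(x,y)/(\kappa L)\}$, and does not increase it if $d(z,x)\le d(z,y)$. This gives (iv).

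For (iii), let $h=d(z,w)$. We may assume that $h<D(z)/2$, so that $D(w)>D(z)/2$. For a report $x_j$, put $a=d(z,x_j)/D(z)$ and $b=d(w,x_j)/D(w)$. Since $D(\cdot)$ is $1$-Lipschitz,
\[
|a-b|\le\min\Bigl\{\frac{(1+a)h}{D(w)},\ \frac{(1+b)h}{D(z)}\Bigr\}.
\]
The numbers $\clip(2-a/\kappa)$ and $\clip(2-b/\kappa)$ differ only if $\min\{a,b\}<2\kappa$. So they always differ by $\lesssim h/D(z)$. The sums of the $2Q$ largest numbers therefore differ by $\lesssim Qh/D(z)$, which gives (iii).
\end{proof}

\subsection{Proof of Lemma~\ref{lem:avg}.}

\begin{proof}
(i) With $a$ draws, the probability that $J=j$ is
\[
p_a(j)=\int_{1-j/(n-1)}^{1-(j-1)/(n-1)}au^{a-1}\,du .
\]
Since $u-c\le u(1-c)$ for $u\le1$ and $c\ge0$, this formula gives
\begin{equation}\label{eq:p}
p_t(j)\le2p_{t-1}(j)\qquad\text{and}\qquad p_t(j+Q)\le e^{-\lambda}p_t(j).
\end{equation}

We first bound $\mu$ given $J=j$. Rank the other agents also by their distance from $y$, and let $J_y$ be the smallest such rank drawn. Then $\mu\le2+(J+J_y)/Q$. Condition further on which draw is the first to have rank $j$ with respect to $x$. The other $t-1$ draws are then independent, and each is uniform on a set that omits at most $j$ of the other agents. If $j+b\le n-1$, each of them is among the $j+b$ agents nearest to $y$ with probability at least $b/(n-1)$. So $\Pr(J_y>j+b\mid J=j)\le e^{-\lambda b/Q}$ for every integer $b\ge0$. It follows that
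\begin{equation}\label{eq:mu}
\E_t[\mu^2\varphi(d_J)]\lesssim\sum_j(1+j/Q)^2\varphi(d_j)\,p_t(j).
\end{equation}

Next we show that
\begin{equation}\label{eq:phi}
\varphi(d_j)\le\varphi(d_l)/\kappa\qquad\text{whenever }3Q/2\le l\le j.
\end{equation}
The first term of $\varphi$ equals $\min\{\delta,\rho\}$ at both arguments. If the second term is nonzero at $d_j$, then $d_j>0$ and $\gamma(d_j)<1$. Lemma~\ref{lem:coins}(i) then gives $\kappa d_j<d_{3Q/2}\le d_l$, so $\min\{\delta,d_j\}\le\min\{\delta,d_l\}/\kappa$. Also $1-\gamma(d_j)\le1-\gamma(d_l)$. This proves \eqref{eq:phi}.

The terms of \eqref{eq:mu} with $j<3Q/2$ sum to $\lesssim\E_t\varphi(d_J)$. Write every other index as $j=l+aQ$ with $3Q/2\le l<5Q/2$ and $a\ge0$. By \eqref{eq:p} and \eqref{eq:phi}, these terms sum to at most
\[
\frac1\kappa\sum_{a\ge0}(4+a)^2e^{-3a}\sum_l\varphi(d_l)\,p_t(l)\lesssim\E_t\varphi(d_J).
\]
Finally, $\E_t\varphi(d_J)\le2\,\E_{t-1}\varphi(d_J)$ by \eqref{eq:p}.

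(ii) On the event $J>Q$, the quantity $\min\{\delta,d_J,\rho\}$ is the constant $\min\{\delta,\rho\}$. With $t-1$ draws,
\[
\Pr(J>5Q/4\mid J>Q)=\Bigl(1-\frac{Q/4}{n-1-Q}\Bigr)^{t-1}\le e^{-\lambda/4}<\frac12 .
\]
So the event $J>5Q/4$ contributes no more to the expectation than the event $Q<J\le5Q/4$ does.
\end{proof}

\end{document}
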